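\documentclass{amsart}

\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\BF}{Sp^{\mathbb{N}}}
\newcommand{\spec}{Sp^{\Sigma}}
\newcommand{\orth}{Sp^{O}}
\newcommand{\sset}{\mathcal{S}_{*}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\sm}{\wedge}
\newcommand{\conv}{\circledast}
\newcommand{\boxprod}{\mathbin\square}
\newcommand{\real}[1]{\|#1\|}

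\begin{document}

\title{A smash product for ordinary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section*{Introduction}

A spectrum, in the oldest sense of the word, is a sequence of pointed
spaces $X_n$ with maps $S^1\sm X_n\to X_{n+1}$.  We take the spaces to
be simplicial sets, call such objects \emph{ordinary spectra}, and write
$\BF$ for their category.  Bousfield and Friedlander~\cite{BF} made
$\BF$ into a model category for stable homotopy theory.  The smash
product on its homotopy category goes back to Boardman and
Adams~\cite{adams}, who built it from products of spectra that are
associative and commutative only up to homotopy.

The main theorem of Hovey, Shipley and Smith~\cite{HSS} replaces these
homotopies by isomorphisms, at the price of changing the category.  It
says that symmetric spectra form a closed symmetric monoidal model
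category $\spec$ which is Quillen equivalent to $\BF$.  The $S$-modules
of~\cite{EKMM} and the diagram spectra of~\cite{MMSS} likewise put extra
structure on the objects.  In the comparison of any of these with $\BF$,
only one side has a strict product.  Lenhardt~\cite{lenhardt} constructs
the smash product within $\BF$ and compares it with the others, but on
the homotopy category.  The usual explanation, given
in~\cite[\S2.3]{HSS}, is that ordinary spectra are modules over a monoid
that is not commutative.

In this paper we show that the change of category is needed only for the
unit.  We construct a closed product $\otimes$ on $\BF$ itself that is
associative and commutative up to coherent isomorphism.  It satisfies
the pushout product axiom in a proper model structure whose weak
equivalences are the usual isomorphisms on stable homotopy groups and
whose cofibrations include those of Bousfield and Friedlander
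(Theorem~\ref{thm-main}).  The equivalence of Hovey, Shipley and Smith
is then realized by a chain
\[
\BF\longrightarrow\orth\longleftarrow\spec
\]
of left Quillen equivalences, through orthogonal spectra, each of which
preserves the product up to coherent isomorphism.  Moreover, ordinary
spectra with a strictly associative, or strictly associative and
commutative, multiplication have the same homotopy category as the
corresponding non-unital orthogonal ring spectra
(Theorem~\ref{thm-rings}).

The sphere spectrum is a unit for $\otimes$ up to natural stable
equivalence.  One would like a unit up to isomorphism, and we prove that
there can be none.  No model structure on $\BF$ with the usual weak
equivalences and at least the usual cofibrations is a monoidal model
category, for any product and any unit object
(Theorem~\ref{thm-no-unit} and Corollary~\ref{cor-no-monoidal}).  The
proof does not use associativity, commutativity, or compatibility with
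the simplicial structure.  The argument of~\cite[\S2.3]{HSS} concerns
products with unit $S$ that come from the graded smash product of
sequences; see Remark~\ref{rem-trivial}.  The theorem of
Lewis~\cite{lewis} does not apply either, as it assumes that the zeroth
space of the sphere spectrum has the homotopy type of $QS^0$.

The construction exploits the fact that the structure maps of an
ordinary spectrum satisfy no relations.  This leaves great freedom in
defining left adjoints out of $\BF$, as Schwede and
Shipley~\cite{SS-unique} and Lenhardt~\cite{lenhardt} observed.  We use
that freedom to exhibit a category of presheaves, carrying a Day
convolution~\cite{day}, as a retract of $\BF$ by functors that preserve
colimits.  An associative and commutative product can be transported
along such a retraction, though a unit cannot.  A precedent for a smash
product without a strict unit is the product of $\mathbb{L}$-spectra
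in~\cite{EKMM}.  Our model structure is obtained from Smith's
theorem~\cite{beke} by adding cofibrations, in the manner of Jardine's
intermediate model structures~\cite{jardine}.  The negative result
begins by identifying the unit, as do the classifications of closed
structures in~\cite{FLK} and~\cite{KK}.

Some questions remain open.  Our product depends on choices, and we do
not claim that it is a simplicial functor.  We do not know whether
Theorem~\ref{thm-main} can hold with exactly the cofibrations of
Bousfield and Friedlander.  Theorem~\ref{thm-no-unit} does not cover
model structures that omit some of those cofibrations.

{\em Organization.}
Section~\ref{sec-categories} introduces the categories we use.  In
Section~\ref{sec-product} we construct the retraction and the product.
Section~\ref{sec-homotopy} contains the model structure, the comparison
with orthogonal and symmetric spectra, and the result on ring spectra.
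Section~\ref{sec-unit} proves that there is no unit; it depends only on
Section~\ref{subsec-ordinary}.

{\em Notation.}
We write $\sset$ for the category of pointed simplicial sets,
$S^1=\Delta[1]/\partial\Delta[1]$, and $S^n=(S^1)^{\sm n}$.  A functor
is \emph{pointed} if it preserves zero maps.  The pushout product of two
maps is $f\boxprod g$.  A \emph{non-unital symmetric monoidal product}
is a bifunctor with a natural associativity isomorphism and an
involutive natural twist isomorphism satisfying the pentagon and hexagon
axioms.  Symmetric monoidal functors between categories with such
products are defined as usual, omitting the conditions on units.

\section{Spectra and presheaves}\label{sec-categories}

In Section~\ref{subsec-ordinary} we present $\BF$ as a category of
presheaves.  In Section~\ref{subsec-countable} we replace the indexing
category for orthogonal spectra by a countable one.  The category that
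will be a retract of $\BF$ is defined in
Section~\ref{subsec-presheaves}.

\subsection{Ordinary spectra}\label{subsec-ordinary}

Let $F_m\colon\sset\to\BF$ be left adjoint to evaluation at level $m$.
Thus $(F_mK)_n=S^{n-m}\sm K$ for $n\ge m$, the lower levels are trivial,
and $S=F_0S^0$ is the sphere spectrum.  A \emph{stable equivalence} is a
map that induces an isomorphism on stable homotopy groups.
By~\cite{BF}, these are the weak equivalences of a proper model
structure on $\BF$.  It is combinatorial, and its cofibrations, the
\emph{stable cofibrations}, are generated by the set
\[
I=\{F_m\partial\Delta[k]_+\to F_m\Delta[k]_+\mid m,k\ge0\}.
\]
A monomorphism and its cokernel give a long exact sequence of stable
homotopy groups, and these groups commute with filtered colimits.

Let $\ca$ be the full subcategory of $\BF$ on the objects
$a(m,k)=F_m\Delta[k]_+$.  A map $a(m,k)\to X$ is a $k$-simplex of $X_m$,
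and $\BF$ is equivalent to the category of pointed functors from
$\ca^{\mathrm{op}}$ to pointed sets.  Hence a pointed functor $\Phi$
from $\ca$ to a cocomplete pointed category extends to a functor on
$\BF$ that preserves colimits, namely
$\Phi X=\int^{a}X(a)\sm\Phi(a)$.  We use the same letter for both, and
write $\Phi(m,k)$ for $\Phi(a(m,k))$.

The $k$-simplices of $S^1$ other than the basepoint are $e_1,\dots,e_k$,
where $e_j\colon[k]\to[1]$ takes the value $1$ exactly on the vertices
$\ge j$.  Let
\[
s_j\colon a(m+1,k)\to a(m,k),\qquad 1\le j\le k,
\]
be the map given by the simplex $e_j\sm\mathrm{id}$.  For an order
preserving map $\theta\colon[l]\to[k]$, let $\theta^*j$ be the number
$j'$ with $\theta(j'-1)<j\le\theta(j')$, if there is one.  Then
$e_j\theta=e_{\theta^*j}$, and $e_j\theta$ is the basepoint if
$\theta^*j$ is undefined.  So
\begin{equation}\label{eq-relation}
s_j\theta=
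\begin{cases}
\theta s_{\theta^*j}&\text{if $\theta^*j$ is defined,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The next lemma is a form of the description of left adjoints
in~\cite[\S3]{lenhardt}.

\begin{lemma}\label{lem-presentation}
A pointed functor $\Phi$ on $\ca$ is the same as a sequence of
cosimplicial objects $\Phi(m,\bullet)$ together with maps
$s_j\colon\Phi(m+1,k)\to\Phi(m,k)$ satisfying~\eqref{eq-relation}.
\end{lemma}

\begin{proof}
A nonzero map $a(m+p,l)\to a(m,k)$ is a non-basepoint $l$-simplex of
$S^p\sm\Delta[k]_+$, so it has a unique expression
$\theta s_{j_1}\cdots s_{j_p}$.  Relation~\eqref{eq-relation} reduces a
composite of two such expressions to zero or to this form.
\end{proof}

\subsection{A countable model for orthogonal spectra}
\label{subsec-countable}

Let $\cj_O(m,n)$ be the Thom space of the orthogonal complement bundle
over the Stiefel manifold of linear isometries
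$\mathbb{R}^m\to\mathbb{R}^n$.  These are the morphism spaces of a
category $\cj_O$, symmetric monoidal under direct sum.  The category
$\orth$ of orthogonal spectra consists of the continuous pointed
functors from $\cj_O$ to pointed spaces, and its smash product is Day
convolution.  Put $F^O_mK=\cj_O(m,-)\sm K$.

We use the following results of~\cite[\S\S7--12]{MMSS}.  The category
$\orth$ is a monoidal model category whose weak equivalences, again
called stable equivalences, are the isomorphisms on stable homotopy
groups.  The functor $F^O_m$ takes relative CW inclusions to
cofibrations, and the canonical map $F^O_2S^2\to F^O_0S^0$ is a stable
equivalence.  An $h$-cofibration, that is, a map with the homotopy
extension property, gives a long exact sequence of stable homotopy
groups, and these groups commute with transfinite compositions of
$h$-cofibrations.  Finally, realization followed by prolongation is a
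strong symmetric monoidal left Quillen equivalence $\spec\to\orth$; for
the realization step see~\cite[\S6.3]{HSS}.

Choose pointed maps $p_m\colon|S^1|\to|S^1|$ of degree one, such that
$p_m$ sends the first half of the circle to the basepoint for $m$ even,
and the second half for $m$ odd.  Let
$\varphi_m\colon|S^1|\to\cj_O(m,m+1)$ be $p_m$ followed by the inclusion
of the fiber over the standard isometry.  Then
$\varphi_{m+1}(t)\circ\varphi_m(t)$ is the basepoint for every $t$.

\begin{lemma}
There is a symmetric monoidal $\sset$-subcategory $\cj$ of $\Sing\cj_O$,
containing all objects and the $1$-simplices $\varphi_m$, such that each
$\cj(m,n)$ is countable and each inclusion
$\cj(m,n)\to\Sing\cj_O(m,n)$ is a weak equivalence.
\end{lemma}

\begin{proof}
The space $\cj_O(m,n)$ is a finite complex, so its homotopy groups are
countable.  Therefore any countable set of singular simplices lies in a
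countable subcomplex whose inclusion is a weak equivalence.  Start with
the basepoints, identities, twist maps and the $\varphi_m$.  Alternately
enlarge in this way and close under composition and direct sum, and take
the union of the resulting sequence.
\end{proof}

Let $\cd$ be the category of $\sset$-functors $\cj\to\sset$, with the
Day convolution $\sm$.  The objects $G_mK=\cj(m,-)\sm K$ satisfy
$G_mK\sm G_nK'\cong G_{m+n}(K\sm K')$.  Realization followed by
prolongation along $|\cj|\to\cj_O$ is a strong symmetric monoidal
functor
\[
\real{-}\colon\cd\to\orth,\qquad\real{G_mK}=F^O_m|K|,
\]
whose right adjoint is the levelwise singular complex $\Sing$.

Let $U\colon\cd\to\BF$ send $X$ to the spectrum with spaces $X_m$ and
structure maps given by the action of the $\varphi_m$.  Since $p_m$ has
degree one, $\pi_*U\Sing M\cong\pi_*M$ naturally in $M\in\orth$.  The
left adjoint $V$ of $U$ satisfies $VF_mK=G_mK$.  By the choice of the
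$p_m$,
\begin{equation}\label{eq-square-zero}
V(s_js_j)=0\colon V(m+2,k)\to V(m,k)\qquad\text{for all $j$.}
\end{equation}

\subsection{Presheaves}\label{subsec-presheaves}

Let $\cc$ be the full subcategory of $\cd$ on the objects with countably
many simplices.  It is essentially small and closed under $\sm$ and
countable wedges.  Let $\cb\subseteq\cc$ be the full subcategory on the
objects isomorphic to some $G_mK$, where $m\ge1$ and $K$ is finite and
weakly contractible.  It is closed under $\sm$ and has countably many
isomorphism classes.  For $b\in\cb$ and $c\in\cc$, the set $\cc(b,c)$ is
countable.

Let $\cp$ be the category of pointed functors from $\cc^{\mathrm{op}}$
to pointed sets, with the Day convolution $\conv$.  The Yoneda embedding
$y\colon\cc\to\cp$ is strong symmetric monoidal.  So is the functor
$T\colon\cp\to\cd$ that preserves colimits and extends the inclusion of
$\cc$.  We have
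\begin{equation}\label{eq-UT}
(UTA)(a)\cong A(Va)\qquad\text{for $A\in\cp$ and $a\in\ca$,}
\end{equation}
since both sides preserve colimits in $A$ and they agree on
representables.

Let $\cp_0\subseteq\cp$ be the closure of $y(\cb)$ under colimits.  It
is closed under $\conv$.  Left Kan extension identifies it with the
category of pointed presheaves on $\cb$, so a map in $\cp_0$ is an
isomorphism if it is bijective at each $b\in\cb$.

The category $\cp_0$ contains a model of the sphere.  Point the square
$Q=\Delta[1]\times\Delta[1]$ at a corner.  Let $P$ be a path of four
suitably oriented edges, pointed at one end, and let $P\to Q$ wrap it
once around the boundary.  Both $P$ and $Q$ are contractible, but the
cokernel of $P\to Q$ is $S^2$.  Let $D\in\cp_0$ be the cokernel of
$y(G_2P)\to y(G_2Q)$, so that $TD=G_2S^2$.  Applying $V$ to the
inclusion $F_2S^2\to S$ gives a map $\gamma\colon G_2S^2\to G_0S^0$, and
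$\real{\gamma}$ is a stable equivalence.  It induces a map
$D\to y(G_0S^0)$.  We obtain a pointed functor and a natural
transformation
\[
W\colon\ca\to\cp_0,\qquad W(a)=D\conv y(Va)\longrightarrow y(Va).
\]
Indeed, $W(a)$ is the cokernel of $y(G_2P\sm Va)\to y(G_2Q\sm Va)$, and
both representing objects lie in $\cb$.  In particular $W(a)(b)$ is
countable for $b\in\cb$.

\section{The smash product of ordinary spectra}\label{sec-product}

In this section we make $\cp_0$ a retract of $\BF$.  In
Section~\ref{subsec-cells} we explain how to enlarge the functors $W$
and $V$ without changing their homotopy types.  The right enlargement is
chosen in Section~\ref{subsec-retraction}, and the product is defined in
Section~\ref{subsec-product}.

\subsection{Cell systems}\label{subsec-cells}

\begin{construction}
Suppose given a countable set of \emph{cells} $\xi$, each with a level
$m_\xi\ge1$, a dimension $k_\xi\ge0$, and an object $b_\xi\in\cb$.  Put
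\[
\Phi(m,k)=W(m,k)\vee\bigvee_{(\xi,\theta)}y(b_\xi)\in\cp_0,\qquad
\Psi(m,k)=V(m,k)\vee\bigvee_{(\xi,\theta)}b_\xi\in\cc.
\]
Here $\xi$ runs over the cells of level $m$, and $\theta$ over the order
preserving maps $[k_\xi]\to[k]$.  These are cosimplicial objects in $k$
by composition with $\theta$.  The map $W\to yV$ and the inclusions of
the summands define a cosimplicial map $\kappa\colon\Phi\to y\Psi$.  For
$z\colon y(b)\to\Phi(m,k)$, let $\bar z\colon b\to\Psi(m,k)$ be the map
corresponding to $\kappa z$.

A \emph{cell system} is such a set of cells together with
\emph{attaching maps}
\[
\partial_j\xi\colon y(b_\xi)\to\Phi(m_\xi-1,k_\xi),\qquad
1\le j\le k_\xi .
\]
Extend the maps $s_j$ from $W$ to $\Phi$ as follows.  On the summand
$(\xi,\theta)$, let $s_j$ be
$\Phi(\theta)\circ\partial_{\theta^*j}\xi$ if $\theta^*j$ is defined,
and zero otherwise.  Extend them from $V$ to $\Psi$ in the same way,
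using the maps $\overline{\partial_j\xi}$.
Relation~\eqref{eq-relation} holds because
$(\psi\theta)^*j=\theta^*(\psi^*j)$, either side being defined when the
other is.  By Lemma~\ref{lem-presentation} we get functors
$\Phi\colon\ca\to\cp_0$ and $\Psi\colon\ca\to\cc$, and $\kappa$ is
natural on $\ca$.
\end{construction}

A cell system gives two functors that preserve colimits,
\[
\Phi\colon\BF\to\cp_0\qquad\text{and}\qquad
R\colon\cp\to\BF,\quad(RA)(a)=A(\Psi a).
\]
An element of $(\Phi RA)(c)$ is the class $[x,z]$ of a pair with
$x\in A(\Psi a)$ and $z\colon y(c)\to\Phi(a)$, for some $a\in\ca$.  The
relations are $[\Psi(f)^*x,z]=[x,\Phi(f)z]$ for maps $f$ of $\ca$,
together with the identification of basepoints.  So there is a natural
map
\[
\varepsilon\colon\Phi RA\to A,\qquad\varepsilon[x,z]=\bar z^*x .
\]

\begin{lemma}\label{lem-cells-trivial}
For every $A\in\cp$, the map $RA\to UTA$ given by the inclusion
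$V\to\Psi$ and~\eqref{eq-UT} is a level equivalence.
\end{lemma}

\begin{proof}
Fix $m$.  The projection $\Psi(m,\bullet)\to V(m,\bullet)$ is
cosimplicial and gives a section of the map at level $m$.  For
$\alpha\colon[k]\to[1]$, let $h_\alpha$ be the endomorphism of
$\Psi(m,k)$ which is the identity on $V(m,k)$ and on the summands
$(\xi,\theta)$ with $\alpha\theta(0)=1$, and is zero on the other
summands.  For $\psi\colon[l]\to[k]$ we have
$h_\alpha\psi=\psi h_{\alpha\psi}$.  Hence
$(x,\alpha)\mapsto h_\alpha^*x$ is a simplicial homotopy from the
composite through $(UTA)_m$ to the identity of $(RA)_m$.
\end{proof}

\subsection{The retraction}\label{subsec-retraction}

\begin{theorem}\label{thm-retract}
There is a cell system for which $\varepsilon\colon\Phi RA\to A$ is an
isomorphism for every $A\in\cp_0$.
\end{theorem}

We reduce this to a property that does not mention $A$.

\begin{definition}\label{def-joined}
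A \emph{pair} in a cell system consists of an object $b\in\cb$ and two
maps $z_t\colon y(b)\to\Phi(a_t)$, where $t=1,2$ and $a_t\in\ca$.  It is
\emph{joined} if there are split monomorphisms
$\delta_t\colon a_t\to a'_t$ and maps $w_t\colon a\to a'_t$ in $\ca$,
and maps $z\colon y(b)\to\Phi(a)$ and $\pi\colon\Psi(a)\to b$, such that
\[
\pi\bar z=1,\qquad\Phi(w_t)z=\Phi(\delta_t)z_t,\qquad
\Psi(w_t)=\Psi(\delta_t)\bar z_t\pi\qquad(t=1,2).
\]
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm-retract}]
By Lemma~\ref{lem-joined} below, we may assume that all pairs are
joined.  It suffices to show that $\varepsilon$ is bijective at each
$b\in\cb$.  Joining a pair of zero maps provides $z$ and $\pi$ with
$\pi\bar z=1$, so every $u\in A(b)$ equals $\varepsilon[\pi^*u,z]$.

Now suppose that $[x_1,z_1]$ and $[x_2,z_2]$ have the same image $u$,
and join $z_1$ and $z_2$.  Since $\delta_t$ is split,
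$x_t=\Psi(\delta_t)^*x'_t$ for some $x'_t$.  Then
\[
[x_t,z_t]=[x'_t,\Phi(w_t)z]=[\Psi(w_t)^*x'_t,z]
=[\pi^*\bar z_t^*x_t,z]=[\pi^*u,z],
\]
which does not depend on $t$.
\end{proof}

\begin{lemma}\label{lem-joined}
There is a cell system in which every pair is joined.
\end{lemma}

\begin{proof}
Consider a pair in some cell system, with $a_t=a(m_t,k_t)$.  We describe
a finite set of new cells, which we call a \emph{fork} on the pair.
Choose $k\ge3$ larger than $k_1$ and $k_2$, and let
$\delta_t\colon a(m_t,k_t)\to a(m_t,k)$ be the inclusion of the initial
face.  This face omits the vertex $k$.  Choose any $N$ such that both
numbers $n_t=N-m_t$ are at least $k+3$.  For $t=1,2$, choose a word of
length $n_t$ in the letters $1,\dots,k$, of the form
\[
(j_{t,0},\dots,j_{t,n_t-1})=(t,\ t,\ k,\ k-1,\ \dots,\ 1,\ \dots,\ k),
\]
in which no two consecutive letters are equal except the first two.

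The fork has a \emph{top cell} $\xi$ of level $N$, and cells $\xi_{t,p}$
of level $N-p$ for $0<p<n_t$.  All have dimension $k$ and object $b$.
Write $\xi_{1,0}=\xi_{2,0}=\xi$.  For $p<n_t-1$, let
$\partial_{j_{t,p}}\xi_{t,p}$ be the inclusion of the summand
$(\xi_{t,p+1},\mathrm{id})$.  Let
$\partial_k\xi_{t,n_t-1}=\Phi(\delta_t)z_t$.  All other attaching maps
are zero.  Thus a cell $\xi_{t,p}$ other than the top one has a single
\emph{letter} $j_{t,p}$ at which its attaching map can be nonzero.

A cell system has only countably many pairs, up to isomorphism of $b$.
Starting from the empty system, add a fork on every pair, and repeat
this countably many times.  By reserving disjoint infinite sets of
integers for the rounds, we arrange that all top cells have different
levels.  A map $y(b)\to\Phi(a)$ lands in a single summand, so every pair
in the union of these systems appears in some round and has a fork.

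It remains to show that a fork joins its pair in the final system.  In
the notation above, let
\[
w_t=s_{j_{t,n_t-1}}\cdots s_{j_{t,1}}s_{j_{t,0}}\colon
a(N,k)\to a(m_t,k).
\]
Let $z$ be the inclusion of the summand $(\xi,\mathrm{id})$ of
$\Phi(N,k)$, and $\pi$ the projection of $\Psi(N,k)$ onto the
corresponding summand.  The first two equations of
Definition~\ref{def-joined} hold by construction, and the third holds on
the summand $(\xi,\mathrm{id})$.  We must check that $\Psi(w_t)$
vanishes on every other summand of $\Psi(N,k)$.  The first two maps
applied in $w_t$ are both $s_t$, so $V(N,k)$ is killed
by~\eqref{eq-square-zero}.  There are three further cases.

Consider $(\zeta,\theta)$, where $\zeta$ is a cell of any fork which is
neither the top cell nor the last cell of a branch.  The first $s_t$
kills this summand unless $\theta^*t$ is the letter of $\zeta$.  In that
case it maps it to $(\zeta',\theta)$, where $\zeta'$ is the next cell.
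The letter of $\zeta'$ is different, so the second $s_t$ kills it.

Next let $\zeta$ be the last cell of a branch, of dimension $k'$, with
attaching map $\Phi(\delta')z'$.  The first $s_t$ kills $(\zeta,\theta)$
unless $\theta^*t=k'$, and then it is the map
$\Psi(\theta\delta')\bar z'$.  Since $\delta'$ omits the vertex $k'$,
all values of $\theta\delta'$ are at most $\theta(k'-1)<t$.  So
$s_t\theta\delta'=0$ by~\eqref{eq-relation}.

Finally, the only top cell of level $N$ is $\xi$.  If $(\xi,\theta)$
survives the first step, it travels down one of the two branches.  The
next letters after the first two are $k,k-1,\dots,1$, both in $w_t$ and
in that branch.  So it is killed unless $\theta^*j=j$ for all $j$.  This
condition gives $\theta(j-1)\le j-1$ and $\theta(j)\ge j$ for
$1\le j\le k$, so $\theta$ is the identity.
\end{proof}

\subsection{The product}\label{subsec-product}

From now on we fix a cell system as in Theorem~\ref{thm-retract}.

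\begin{definition}
The \emph{product} of ordinary spectra $X$ and $Y$ is
\[
X\otimes Y=R(\Phi X\conv\Phi Y).
\]
The functor $L\colon\BF\to\orth$ is given by $LX=\real{T\Phi X}$.
\end{definition}

\begin{theorem}\label{thm-product}
The product $\otimes$ is a closed non-unital symmetric monoidal product
on $\BF$.  The functor $L$ is strong symmetric monoidal and has a right
adjoint $H$.
\end{theorem}

\begin{proof}
Since $\Phi X\conv\Phi Y$ lies in $\cp_0$, the map $\varepsilon$ is a
natural isomorphism $\Phi(X\otimes Y)\cong\Phi X\conv\Phi Y$.  Using it
repeatedly, we identify
\begin{equation}\label{eq-iterated}
X_1\otimes\dots\otimes X_n\cong R(\Phi X_1\conv\dots\conv\Phi X_n)
\qquad(n\ge2)
\end{equation}
for any bracketing, the same on both sides.  Define the associativity
and twist isomorphisms by applying $R$ to those of $\conv$.  For a map
$f$ of $\cp_0$, naturality of $\varepsilon$ identifies $\Phi Rf$ with
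$f$, and hence $Rf\otimes1$ with $R(f\conv1)$ and $1\otimes Rf$ with
$R(1\conv f)$.  So each coherence diagram for $\otimes$ is identified
with the image under $R$ of the same diagram for $\conv$, and commutes.
For the same reason $\Phi$, and therefore $L$, is strong symmetric
monoidal.  The functors $X\otimes-$ and $L$ preserve colimits, and $\BF$
is a category of pointed presheaves, so they have right adjoints.
\end{proof}

We record the value of $T\Phi$ on free spectra.  Naturally in
$K\in\sset$,
\begin{equation}\label{eq-free}
T\Phi F_mK\cong G_{m+2}(S^2\sm K)\vee
\bigvee_{m_\xi=m}K_{k_\xi}\sm b_\xi ,
\end{equation}
where $K_{k}$ is the pointed set of $k$-simplices of $K$.  Every summand
has the form $G_rK'$ with $r\ge1$, and a monomorphism in $K$ induces a
monomorphism in each $K'$.  In particular, $L$ takes the maps of $I$ to
cofibrations.

\section{Stable homotopy theory of the product}\label{sec-homotopy}

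We state the main theorem in Section~\ref{subsec-model} and derive it
from two propositions, which are proved in Sections~\ref{subsec-mono}
and~\ref{subsec-comparison}.  Ring spectra are treated in
Section~\ref{subsec-rings}.

\subsection{The model structure}\label{subsec-model}

Let $I^{\square}$ be the set of pushout products
$f_1\boxprod\dots\boxprod f_n$, formed with $\otimes$, where $n\ge1$ and
$f_t\in I$.  Let $I^{\Sigma}\supseteq I^{\square}$ be the set of
iterated pushout products of maps $f^{\square n}/\Sigma_n$, where
$n\ge1$ and $f\in I$.  For a set $J$ of maps, a \emph{$J$-cofibration}
is a retract of a transfinite composition of pushouts of maps of $J$.
If $J$ is closed under $\boxprod$, then so is the class of
$J$-cofibrations, by the adjunction argument of~\cite[\S5.3]{HSS}, which
uses no unit.

\begin{theorem}\label{thm-main}
The closed non-unital symmetric monoidal product $\otimes$ on $\BF$ has
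the following properties.
\begin{enumerate}
\item The stable equivalences and the $I^{\square}$-cofibrations are the
weak equivalences and cofibrations of a proper, cofibrantly generated
model structure.  Every stable cofibration is a cofibration, and every
cofibration is a monomorphism.
\item If $f$ and $g$ are cofibrations, then $f\boxprod g$ is a
cofibration, and it is a stable equivalence if $f$ or $g$ is.
\item The strong symmetric monoidal functor $L\colon\BF\to\orth$ is a
left Quillen equivalence.  Its right adjoint preserves and detects all
stable equivalences.
\item For cofibrant $X$, there is a natural chain of stable equivalences
between $S\otimes X$ and $X$.
\end{enumerate}
\end{theorem}

The proof needs the next two propositions only for $I^{\square}$.  The
larger set is used for commutative rings.

\begin{proposition}\label{prop-mono}
Every map of $I^{\Sigma}$ is a monomorphism.
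\end{proposition}

\begin{proposition}\label{prop-unit}
There is a natural isomorphism $\pi_*HM\cong\pi_*M$ for $M\in\orth$.  If
$*\to X$ is an $I^{\Sigma}$-cofibration, then the adjunction map
$\eta\colon X\to HLX$ is a stable equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For part one we use Smith's theorem~\cite[Theorem~1.7]{beke}.  It says
that, in a locally presentable category, a set $J$ of maps and a
subcategory $\mathcal{W}$ define a cofibrantly generated model structure
under four conditions: $\mathcal{W}$ satisfies the retract and two out
of three axioms; it contains the maps with the right lifting property
for $J$; the $J$-cofibrations in $\mathcal{W}$ are closed under pushout
and transfinite composition; and $\mathcal{W}$ satisfies the solution
set condition at $J$.

Take $J=I^{\square}$ and let $\mathcal{W}$ be the stable equivalences.
The first condition is clear, and the second holds because
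$I\subseteq I^{\square}$.  Cofibrations are monomorphisms by
Proposition~\ref{prop-mono}, so the third follows from the long exact
sequence and passage to colimits.  The fourth holds because the weak
equivalences of a combinatorial model category form an accessible
subcategory of the category of arrows~\cite[\S A.2.6]{lurie}.  The long
exact sequence also gives left properness.  Right properness holds
because every fibration is a fibration in the sense of~\cite{BF}.

By Proposition~\ref{prop-unit}, $H$ preserves and detects stable
equivalences, and $L$ preserves and detects them between cofibrant
objects.  The functor $L$ preserves pushout products and takes $I$ to
cofibrations, so it preserves cofibrations.  The cokernel $Cf$ of a
trivial cofibration $f$ is cofibrant and stably trivial.  Hence the
cokernel $LCf$ of $Lf$ is stably trivial, and $L$ is a left Quillen
functor.  For cofibrant $X$, the adjoint of $u\colon LX\to M$ is
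$Hu\circ\eta$, which is a stable equivalence exactly when $u$ is.  This
proves part three.

For part two, $f\boxprod g$ is a cofibration because $I^{\square}$ is
closed under $\boxprod$.  Its cokernel is the cofibrant spectrum
$Cf\otimes Cg$.  If $f$ or $g$ is a stable equivalence, then
$L(Cf\otimes Cg)\cong LCf\sm LCg$ is a smash product of cofibrant
objects, one of them stably trivial.  So $Cf\otimes Cg$ is stably
trivial.

Finally, $LS=F^O_2S^2$ by~\eqref{eq-free}, so $\gamma$ provides the
chain
\[
S\otimes X\xrightarrow{\eta}H(F^O_2S^2\sm LX)\longrightarrow HLX
\xleftarrow{\eta}X.\qedhere
\]
\end{proof}

\begin{corollary}
The functors $\BF\to\orth\leftarrow\spec$ are left Quillen equivalences
and are strong symmetric monoidal in the non-unital sense.  The
resulting equivalence between the homotopy categories of $\BF$ and
$\spec$ is isomorphic to that of~\cite[\S4.3]{HSS}.
\end{corollary}

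\begin{proof}
Only the last statement remains.  By~\cite[Theorem~1.2]{lenhardt}, a
left Quillen functor from the Bousfield--Friedlander model category to a
stable model category is determined, up to a chain of natural weak
equivalences, by the homotopy type of its value on $S$.  Both $L$ and
the composite $\BF\to\spec\to\orth$ take $S$ to a model of the sphere
spectrum.
\end{proof}

\subsection{Monomorphisms}\label{subsec-mono}

The one-variable case of the following lemma is
in~\cite[X.4]{bousfield-kan}.

\begin{lemma}\label{lem-cosimplicial}
Let $Z$ be a functor from $(\sset)^n$ to pointed sets that preserves
colimits in each variable, and write $Z(k_1,\dots,k_n)$ for its value on
the $\Delta[k_t]_+$.  Suppose that in each variable, for all values
$k_t$ of the others, the two maps induced by $[0]\rightrightarrows[1]$
agree only at the basepoint.  Then the pushout product, formed with $Z$,
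of the inclusions $\partial\Delta[k_t]_+\to\Delta[k_t]_+$ is injective.
\end{lemma}

\begin{proof}
A \emph{face} is a tuple $\sigma$ of nonempty subsets
$\sigma_t\subseteq[k_t]$.  The map $Z(\sigma)\to Z(k_1,\dots,k_n)$ is
split injective, and we regard it as an inclusion.  The source of the
pushout product is the pointed colimit of the $Z(\sigma)$ over the
proper faces.  So it suffices to show that, if $z\ne*$ lies in
$Z(\sigma)\cap Z(\tau)$, then $\sigma\cap\tau$ is a face and
$z\in Z(\sigma\cap\tau)$.  Fix $t$, and let $r$ and $r'$ be any order
preserving retractions of $[k_t]$ onto $\sigma_t$ and $\tau_t$.  Acting
in the $t$th variable, both fix $z$.

Suppose that $\sigma_t$ and $\tau_t$ are disjoint, say with
$\min\sigma_t<\min\tau_t$.  Let $r$ and $r'$ round down whenever
possible.  Then $rr'$ has exactly one fixed point, the largest
$v\in\sigma_t$ below $\min\tau_t$, so some power of $rr'$ is constant.
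Hence $z$ is fixed by the constant maps at $v$ and at $v'=r'(v)\ne v$.
If $u$ is the image of $z$ under $[k_t]\to[0]$, this says that
$v_*u=z=v'_*u$.  Apply a map $[k_t]\to[1]$ that separates $v$ from $v'$.
The hypothesis gives $u=*$, so $z=*$, a contradiction.

So we may choose $v\in\sigma_t\cap\tau_t$.  Let $r$ and $r'$ move each
vertex towards $v$ until it meets the subset in question.  Then some
power of $rr'$ has image in $\sigma_t\cap\tau_t$.  Doing this for every
$t$ shows that $z\in Z(\sigma\cap\tau)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mono}]
A map of $I^{\Sigma}$ is obtained from a map
$f_1\boxprod\dots\boxprod f_n$ of $I^{\square}$ by passing to the orbits
of a finite group, and this preserves monomorphisms.  So we need only
treat $I^{\square}$, and we may assume that $n\ge2$.
By~\eqref{eq-iterated}, it suffices to check the hypothesis of
Lemma~\ref{lem-cosimplicial} for
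\[
Z(k_1,\dots,k_n)=
\bigl(\Phi(m_1,k_1)\conv\dots\conv\Phi(m_n,k_n)\bigr)(\Psi a),
\]
where the $m_t$ and $a\in\ca$ are fixed.  The cosimplicial object
$\Phi(m,\bullet)$ is the wedge of $W(m,\bullet)$ and the objects
$\Delta([k_\xi],[\bullet])_+\sm y(b_\xi)$, so we may replace each factor
by one of its summands.

If the factor that varies comes from a cell, we get the smash product of
$\Delta([k_\xi],[\bullet])_+$ with a fixed pointed set, and the
hypothesis is clear.  Suppose instead that it is $W(m,\bullet)$.  The
object $D$ is the quotient of a representable by a subpresheaf, and the
fixed factors are wedges of such quotients.  So we get a wedge of
quotients of cosimplicial sets $\cc(\Psi a,c\sm\Delta[\bullet]_+)$ by
cosimplicial subsets.  Before passing to the quotient the hypothesis
holds, since the two ends of the cylinder $c\sm\Delta[1]_+$ meet only in
the basepoint.  It still holds afterwards, since a cosimplicial subset
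that contains a coface of $u$ contains $u$.
\end{proof}

\subsection{Comparison with orthogonal spectra}
\label{subsec-comparison}

We prove Proposition~\ref{prop-unit} in a series of lemmas.  Extend
$\Psi$ to a functor $\BF\to\cd$ that preserves colimits, put
$L'X=\real{\Psi X}$, and let $H'$ be the right adjoint of $L'$.  Thus
\[
(HM)(a)=\cd(T\Phi a,\Sing M),\qquad(H'M)(a)=\cd(\Psi a,\Sing M).
\]
The map $\kappa$ induces conjugate natural transformations $L\to L'$ and
$H'\to H$.

\begin{lemma}\label{lem-H}
For every $M\in\orth$, the maps $HM\leftarrow H'M\to U\Sing M$ are
stable equivalences.
\end{lemma}

\begin{proof}
The inclusions $V\to\Psi$ and $W\to\Phi$ give the vertical maps in a
commutative square
\[
\begin{CD}
H'M @>>> HM\\
@VVV @VVV\\
U\Sing M @>{\gamma^*}>> U\Sing\Hom(F^O_2S^2,M).
\end{CD}
\]
The left map is a level equivalence by Lemma~\ref{lem-cells-trivial},
applied to $A=\cd(-,\Sing M)$.  The right map is one by the same proof,
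with $G_2S^2\sm V$ in place of $V$.  The bottom map is a stable
equivalence for fibrant $M$, because $\real{\gamma}$ is a stable
equivalence of cofibrant objects.  It is therefore one for all $M$,
since $\Hom(F^O_2S^2,M)$ has spaces $\Omega^2M_{n+2}$ and so preserves
stable equivalences in $M$.
\end{proof}

\begin{lemma}\label{lem-unit-free}
The map $\eta$ is a stable equivalence for $X=F_mK$.
\end{lemma}

\begin{proof}
At level $n$, the map $X\to U\Sing\real{VX}$ is adjoint to a map
\[
|S^{n-m}|\sm|K|\to\cj_O(m,n)\sm|K|
\]
which is homotopic to the inclusion of a fiber.  The Stiefel manifold is
$(n-m-1)$-connected, so this map is $(2n-2m-1)$-connected.  Hence
$X\to U\Sing\real{VX}$ is a stable equivalence.

The object $\Psi X$ is the wedge of $G_mK$ and the cell summands
of~\eqref{eq-free}, and each $\real{b_\xi}$ is contractible.  So the
maps $LX\to L'X\leftarrow\real{VX}$ are stable equivalences.  It follows
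that the composite $X\to H'L'X\to U\Sing L'X$ is a stable equivalence.
By Lemma~\ref{lem-H}, so is $X\to H'L'X\to HL'X$.  This last composite
equals $\eta$ followed by the stable equivalence $HLX\to HL'X$.
\end{proof}

\begin{lemma}\label{lem-unit-product}
Let $n\ge2$ and $X_t=F_{m_t}K_t$ for $1\le t\le n$, and let
$\Gamma\subseteq\Sigma_n$ be a group that permutes equal factors.  Then
$\eta$ is a stable equivalence for
$X=(X_1\otimes\dots\otimes X_n)/\Gamma$.
\end{lemma}

\begin{proof}
We have $X=RA$, where $A=(\Phi X_1\conv\dots\conv\Phi X_n)/\Gamma$ lies
in $\cp_0$.  So $\varepsilon$ identifies $LX$ with $\real{TA}$.  Under
this identification, $\eta$ sends $x\in A(\Psi a)$ to the composite
\[
T\Phi a\xrightarrow{T\kappa}\Psi a\xrightarrow{Tx}TA
\to\Sing\real{TA}.
\]
Thus $\eta$ factors as $RA\to H'\real{TA}\to H\real{TA}$.  The first of
these maps lies over $UTA\to U\Sing\real{TA}$.  By
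Lemmas~\ref{lem-cells-trivial} and~\ref{lem-H}, it suffices to show that
the latter is a level equivalence.

Write $TA=B/\Gamma$, where $B=T\Phi X_1\sm\dots\sm T\Phi X_n$.
By~\eqref{eq-free}, the map $|B_p|\to\real{B}_p$ is a wedge of weak
equivalences
\[
|\cj(r,p)|\sm|K'|\to\cj_O(r,p)\sm|K'|,\qquad
r=r_1+\dots+r_n,\quad r_t\ge1 .
\]
A nontrivial element of $\Gamma$ that preserves one of these summands
acts on its first factor through a nontrivial block permutation of
$\mathbb{R}^r$.  This has no fixed points on the Stiefel manifold.  So
$|B_p|\to\real{B}_p$ is an equivariant map and a weak equivalence
between $\Gamma$-CW complexes that are free away from the basepoint.  It
therefore induces a weak equivalence on orbits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-unit}]
The first statement follows from Lemma~\ref{lem-H}.

The functor $L$ takes the maps of $I^{\Sigma}$ to $h$-cofibrations.
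Indeed, by~\eqref{eq-free}, $L(f_1\boxprod\dots\boxprod f_n)$ is a wedge
of maps $F^O_rS^0\sm|K'|\to F^O_rS^0\sm|K''|$, where $K'\to K''$ is an
inclusion of simplicial sets that is equivariant for the stabilizer of
the summand.  The wedge thus has the equivariant homotopy extension
property, and the map on orbits is an $h$-cofibration.  Also, for an
$h$-cofibration $M\to N$, the mapping cone of $HM\to HN$ maps to
$H(N/M)$ by a stable equivalence.  This follows from Lemma~\ref{lem-H}
and the same property of $U\Sing$.

We may assume that $X$ is built from $*$ by attaching maps of
$I^{\Sigma}$ one at a time, and we argue by transfinite induction.  At a
successor step $X'\to X''$, the map is a monomorphism by
Proposition~\ref{prop-mono}.  Its cokernel is one of the spectra in
Lemma~\ref{lem-unit-free} or Lemma~\ref{lem-unit-product}.  By the
preceding paragraph, $\eta$ induces a stable equivalence on mapping
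cones, and the five lemma applies.  At a limit step, both $\pi_*X$ and
$\pi_*HLX\cong\pi_*LX$ are the colimits of the earlier groups.
\end{proof}

\subsection{Ring spectra}\label{subsec-rings}

A \emph{semigroup} is an object with a strictly associative
multiplication.  In $\orth$ this is a non-unital ring spectrum.  Since
$L$ is strong symmetric monoidal, $H$ is lax symmetric monoidal, and the
adjunction lifts to semigroups and to commutative semigroups.

\begin{theorem}\label{thm-rings}
After inverting the stable equivalences, $H$ induces an equivalence from
the category of semigroups in $\orth$ to the category of semigroups in
$(\BF,\otimes)$.  The same holds for commutative semigroups.
\end{theorem}

\begin{proof}
Apply the small object argument to the free maps of (commutative)
semigroups generated by $I$.  It gives a natural level equivalence of
(commutative) semigroups $X^c\to X$, where $X^c$ is built from $*$ by
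attaching such maps one at a time.

Suppose that $Y\to Y'$ attaches the free map on $f\in I$.  Write
$Y_+\otimes Z$ for $Z\vee(Y\otimes Z)$.  The underlying map of spectra
is a countable composition of pushouts of the maps
\[
Y_+^{\otimes(n+1)}\otimes f^{\square n},\qquad\text{respectively}\qquad
Y_+\otimes f^{\square n}/\Sigma_n\qquad(n\ge1).
\]
These are the filtrations of~\cite[\S6]{SS-algebras}
and~\cite[Appendix~B]{white}, which hold for monoids in any cocomplete
closed symmetric monoidal category.  We apply them in the category of
pairs $(K,Z)$ of a pointed set and a spectrum, with the product
\[
(K,Z)\otimes(K',Z')=
\bigl(K\sm K',\ (Z\sm K')\vee(Z'\sm K)\vee(Z\otimes Z')\bigr),
\]
where a semigroup $Y$ is the same as a monoid $(S^0,Y)$.

The $I^{\Sigma}$-cofibrations are closed under $\boxprod$, so by
induction $*\to X^c$ is an $I^{\Sigma}$-cofibration.  By
Proposition~\ref{prop-unit}, the natural maps
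$X\leftarrow X^c\to HLX^c$ are stable equivalences.  Since $H$ detects
stable equivalences, $X\mapsto LX^c$ preserves them.  The natural map
$L(HM)^c\to M$ is also a stable equivalence, because its image under
$H$, composed with $\eta$, is $(HM)^c\to HM$.  So $H$ and
$X\mapsto LX^c$ induce inverse equivalences.
\end{proof}

\section{The unit}\label{sec-unit}

In this section we show that part four of Theorem~\ref{thm-main} cannot
be improved to an isomorphism, whatever product is used.  The result is
stated in Section~\ref{subsec-no-unit}.  In
Section~\ref{subsec-identify} we show that a unit would have to be a
free spectrum on $S^0$, and in Section~\ref{subsec-triangles} we exclude
that case.

\subsection{Products with a unit}\label{subsec-no-unit}

Throughout this section, $\BF$ carries any model structure whose weak
equivalences are the stable equivalences and in which every stable
cofibration is a cofibration.  Examples are the model structure
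of~\cite{BF}, the one of Theorem~\ref{thm-main}, and the one whose
cofibrations are all monomorphisms.

\begin{theorem}\label{thm-no-unit}
Let $\boxtimes\colon\BF\times\BF\to\BF$ be a left Quillen bifunctor such
that $S\boxtimes S$ is stably equivalent to $\Sigma^dS$ for some integer
$d$.  Then there is no spectrum $E$ with natural isomorphisms
$E\boxtimes X\cong X\cong X\boxtimes E$.
\end{theorem}

\begin{corollary}\label{cor-no-monoidal}
No monoidal structure, symmetric or not, makes $\BF$ a monoidal model
category in the sense of~\cite[Definition~4.2.6]{hovey}.
\end{corollary}

\begin{proof}
Let $\boxtimes$ be such a structure, with unit $E$.
By~\cite[Theorem~1.2]{lenhardt}, the derived functor of $S\boxtimes-$ is
the smash product with $S\boxtimes S$ in the stable homotopy category.
By the unit axiom it takes $E$ to $S$.  So $S\boxtimes S$ is invertible,
and every invertible spectrum is a suspension of $S$~\cite{HMS}.  Now
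apply the theorem.
\end{proof}

\begin{remark}\label{rem-trivial}
Some homotopical hypothesis is necessary.  The pushout of
\[
X\sm Y_0\longleftarrow F_0(X_0\sm Y_0)\longrightarrow Y\sm X_0
\]
is a closed symmetric monoidal product on $\BF$ with unit $S$.  It
vanishes when $X=Y=F_1S^0$.  So the assertion of~\cite[\S2.3]{HSS} that
there is no such structure must be read as being about products induced
by the graded smash product.
\end{remark}

For the rest of the paper, suppose that
$\lambda\colon E\boxtimes X\to X$ and $\rho\colon X\boxtimes E\to X$ are
natural isomorphisms.  We may assume that $\lambda_E=\rho_E$.  Indeed,
if $u=\rho_E\lambda_E^{-1}$, then $\rho(1\boxtimes u)\rho^{-1}$ is a
natural automorphism of the identity functor.  Its value at $E$ is $u$,
by naturality of $\lambda$, and we compose $\lambda$ with it.

For maps $\alpha\colon A\to E$ and $\beta\colon B\to E$, put
\[
\lambda_\alpha=\lambda(\alpha\boxtimes1)\colon A\boxtimes X\to X,\qquad
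\rho_\beta=\rho(1\boxtimes\beta)\colon X\boxtimes B\to X .
\]
These are natural in $X$, and
\begin{equation}\label{eq-exchange}
\alpha\rho_\beta=\rho_E(\alpha\boxtimes\beta)=\beta\lambda_\alpha
\colon A\boxtimes B\to E .
\end{equation}
The functor $\boxtimes$ preserves stable equivalences between cofibrant
objects, and its derived functor commutes with suspension in each
variable.  Hence
\begin{equation}\label{eq-spheres}
a(m,k)\boxtimes a(n,l)\simeq\Sigma^{d-m-n}S .
\end{equation}

\subsection{Identifying the unit}\label{subsec-identify}

\begin{lemma}\label{lem-section}
We have $d\ge0$.  For each $m$ there is a map $g\colon F_dS^0\to E$ such
that $\rho_g\colon F_mK\boxtimes F_dS^0\to F_mK$ has a section for every
$K\in\sset$ and is a stable equivalence for $K=S^0$.
\end{lemma}

\begin{proof}
Since $\boxtimes$ preserves colimits, $\rho$ gives an isomorphism
\[
\int^{b\in\ca}\bigl(a(m,k)\boxtimes b\bigr)\sm E(b)\cong a(m,k).
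\]
So every simplicial operator $\theta\colon a(m,l)\to a(m,k)$ can be
written as $\rho_\beta p$, with $p\colon a(m,l)\to a(m,k)\boxtimes b$
and $\beta\colon b\to E$.  As $\theta\ne0$, any two such representatives
$(p,\beta)$ are connected, through representatives of $\theta$, by the
moves $((1\boxtimes f)p,\beta)\sim(p,\beta f)$.

The map $\theta$ is a stable equivalence.  If $b=a(n,l')$, it follows
from~\eqref{eq-spheres} that $\Sigma^{-m}S$ is a retract of
$\Sigma^{d-m-n}S$ in the homotopy category.  Therefore $n=d$, and $p$
and $\rho_\beta$ are stable equivalences.  In particular $d\ge0$, and
every $f$ that occurs in a move is a simplicial operator.

Let $c\colon b\to a(d,0)=F_dS^0$ be induced by $[l']\to[0]$.  By what we
have just seen, $(1\boxtimes c)p$ is unchanged by the moves, so it
depends only on $\theta$.  It is therefore compatible with composition
of $\theta$ with simplicial operators on either side.  Taking $\theta$
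to be the identity, we get a cosimplicial map
\[
\nu\colon a(m,\bullet)\to a(m,\bullet)\boxtimes F_dS^0
\]
consisting of stable equivalences.

Let $(p,\beta)$ represent the identity of $a(m,0)$, and let $g$ be a
vertex of $\beta$.  Then $\rho_g$ is a stable equivalence at $a(m,0)$.
So the cosimplicial endomorphism $\rho_g\nu$ of $a(m,\bullet)$ is
nonzero in degree $0$, and hence is the identity there.  It then fixes
all vertices of each $\Delta[k]$, so it is the identity.  Extending
$\nu$ by colimits gives a section for every $K$.
\end{proof}

\begin{proposition}\label{prop-identify}
The spectrum $E$ is isomorphic to $F_dS^0$.
\end{proposition}

\begin{proof}
Fix $m$, and let $\alpha\colon F_mE_m\to E$ be adjoint to the identity.
Take $g$ as in Lemma~\ref{lem-section}, and a section $\nu$ for $K=E_m$.
By~\eqref{eq-exchange},
\[
\alpha=\alpha\rho_g\nu=g\lambda_\alpha\nu .
\]
So $g_m\colon(F_dS^0)_m\to E_m$ has a section $h$.  For $m<d$ this gives
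$E_m=*$.  For $m=d$ it gives $E_d=S^0$, since $g\ne0$.  In particular,
$g$ does not depend on $m$.

Now let $n=m-d>0$.  The idempotent $hg_m$ of $S^n$ has degree $0$ or
$1$.  Suppose that it has degree $0$.  Then the retract $E_m$ has
trivial reduced homology, so $F_mE_m$ is stably trivial.  The inclusion
$u\colon F_mS^n\to F_dS^0$ is a stable equivalence, so
$\rho_{gu}\colon F_mS^0\boxtimes F_mS^n\to F_mS^0$ is one as well.  But
it factors through the stably trivial spectrum
$F_mS^0\boxtimes F_mE_m$, which is impossible.

So the degree is $1$.  The image of $hg_m$ then contains every
nondegenerate $n$-simplex, and these generate $S^n$.  A surjective
idempotent is the identity, so $g_m$ is an isomorphism.
\end{proof}

\subsection{The two triangles of $S^2$}\label{subsec-triangles}

The obstruction is again found in $S^1\sm S^1$.  It now comes from the
two triangles that the twist map exchanges.

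\begin{proof}[Proof of Theorem~\ref{thm-no-unit}]
By Proposition~\ref{prop-identify}, we may take $E=F_dS^0$.  Put
$m=d+2$, $a=a(m,2)$, and $Y=F_m(\Delta[2]/\partial\Delta[2])$.  The
inclusion $u\colon F_mS^2\to E$ is a stable equivalence of cofibrant
objects, so
\[
\rho_u\colon Y\boxtimes F_mS^2\to Y
\]
is a stable equivalence.  Since $Y$ is not stably trivial, we reach a
contradiction by showing that $\rho_u$ is zero.

The simplicial set $E_m=S^2$ is generated by the two $2$-simplices
$\alpha_1=e_1\sm e_2$ and $\alpha_2=e_2\sm e_1$, which we regard as maps
$a\to E$.  The maps $a\vee a\to F_mS^2$ and $a\to Y$ are epimorphisms,
and $\boxtimes$ preserves epimorphisms in each variable.  So it suffices
to show that $\rho_\beta\colon a\boxtimes a\to a$ lands in
$F_m\partial\Delta[2]_+$, for $\beta=\alpha_1$ and for $\beta=\alpha_2$.

Take $\beta=\alpha_2$; the other case is the same with the inequalities
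below reversed.  Suppose that a simplex $x$ of $(a\boxtimes a)_n$ has
image $\rho_\beta x=w\sm\theta$, where $w$ is a non-basepoint simplex of
$S^{n-m}$ and $\theta\colon[l]\to[2]$ is surjective.  Then
\[
\alpha_1\rho_\beta x=w\sm e_p\sm e_q\qquad\text{with $p<q$.}
\]
By~\eqref{eq-exchange}, this simplex equals
$\alpha_2\lambda_{\alpha_1}x$.  But every non-basepoint simplex in the
image of $\alpha_2$ has the form $w'\sm e_p\sm e_q$ with $p\ge q$.  So
there is no such $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams}
J.~F. Adams, \emph{Stable homotopy and generalised homology}, University
of Chicago Press, 1974.

\bibitem{beke}
T.~Beke, \emph{Sheafifiable homotopy model categories}, Math. Proc.
Cambridge Philos. Soc. \textbf{129} (2000), 447--475.

\bibitem{BF}
A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of
$\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math.
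658, Springer, 1978, 80--130.

\bibitem{bousfield-kan}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{day}
B.~Day, \emph{On closed categories of functors}, Lecture Notes in Math.
137, Springer, 1970, 1--38.

\bibitem{EKMM}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May, \emph{Rings,
modules, and algebras in stable homotopy theory}, Math. Surveys Monogr.
47, Amer. Math. Soc., 1997.

\bibitem{FLK}
F.~Foltz, C.~Lair, and G.~M. Kelly, \emph{Algebraic categories with few
monoidal biclosed structures or none}, J. Pure Appl. Algebra \textbf{17}
(1980), 171--177.

\bibitem{HMS}
M.~J. Hopkins, M.~Mahowald, and H.~Sadofsky, \emph{Constructions of
elements in Picard groups}, Contemp. Math. 158, Amer. Math. Soc., 1994,
89--126.

\bibitem{hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math.
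Soc., 1999.

\bibitem{HSS}
M.~Hovey, B.~Shipley, and J.~Smith, \emph{Symmetric spectra}, J. Amer.
Math. Soc. \textbf{13} (2000), 149--208.  Section numbers refer to
arXiv:math/9801077.

\bibitem{jardine}
J.~F. Jardine, \emph{Intermediate model structures for simplicial
presheaves}, Canad. Math. Bull. \textbf{49} (2006), 407--413.

\bibitem{KK}
C.~Kapulkin and N.~Kershaw, \emph{Closed symmetric monoidal structures
on the category of graphs}, arXiv:2310.00493.

\bibitem{lenhardt}
F.~Lenhardt, \emph{Stable frames in model categories}, arXiv:1002.2837.

\bibitem{lewis}
L.~G. Lewis, Jr., \emph{Is there a convenient category of spectra?}, J.
Pure Appl. Algebra \textbf{73} (1991), 233--246.

\bibitem{lurie}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton
University Press, 2009.

\bibitem{MMSS}
M.~A. Mandell, J.~P. May, S.~Schwede, and B.~Shipley, \emph{Model
categories of diagram spectra}, Proc. London Math. Soc. (3) \textbf{82}
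(2001), 441--512.

\bibitem{SS-algebras}
S.~Schwede and B.~Shipley, \emph{Algebras and modules in monoidal model
categories}, Proc. London Math. Soc. (3) \textbf{80} (2000), 491--511.

\bibitem{SS-unique}
S.~Schwede and B.~Shipley, \emph{A uniqueness theorem for stable
homotopy theory}, Math. Z. \textbf{239} (2002), 803--828.

\bibitem{white}
D.~White, \emph{Model structures on commutative monoids in general model
categories}, J. Pure Appl. Algebra \textbf{221} (2017), 3124--3168.

\end{thebibliography}

\end{document}
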